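\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\st}{\operatorname{star}}

\begin{document}

\title{Counting Simply Connected Manifolds:\\ Triangulations versus Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gromov asked whether a sphere has only exponentially many triangulations with $N$ facets. We do not answer this question. We prove that its extension to all simply connected manifolds is equivalent to statements that look much weaker. The tool is an Amplification Theorem, which turns any superexponential family of simply connected complexes into a device for embedding \emph{arbitrary} sparse graphs. We obtain the following results.
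\begin{compactenum}[\rm (1)]
\item Simply connected manifolds have exponentially many triangulations in every dimension if and only if they have exponentially many homotopy types in one dimension $d \ge 8$.

(So a superexponential number of triangulated spheres would force a superexponential number of homotopy types.)

\item Both statements hold if and only if some graphs of degree three on $n$ vertices need $\Omega(n \log n)$ vertices to be embedded in a sparse simply connected complex.

\item Over any field, there are exponentially many triangulated homology $4$-spheres if and only if the known $O(n\log n)$ bound for coning off a sparse graph is optimal.

(This links the counting problem to a construction used for quantum codes.)

\item Unconditionally, $O(n \log n/\log\log n)$ vertices suffice to make a graph of degree three null-homotopic in a sparse complex.

(So a proof of the lower bound in (2) must use the fundamental group of the whole complex.)
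\end{compactenum}
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

The $2$-sphere has exponentially many triangulations with $N$ triangles, by the work of Tutte \cite{Tutte}. If the genus may vary, the count becomes superexponential. Whether fixing the topology has the same effect in higher dimensions was asked by Ambj{\o}rn, Durhuus and Jonsson \cite{ADJ}, in connection with discrete quantum gravity, and by Gromov \cite{Gromov}. The number of all triangulated $d$-manifolds with $N$ facets is superexponential; see Chapuy and Perarnau \cite{CP} for estimates in the colored setting. A priori this growth has two possible sources: there may be many manifolds, or a single manifold may have many triangulations.

Exponential bounds are known under combinatorial or geometric assumptions. They hold for locally constructible manifolds \cite{DJ,BZ}, for manifolds with a discrete Morse function that has boundedly many critical $(d-1)$-cells \cite{Benedetti}, for $2$-LC manifolds \cite{BP}, and for geometric triangulations of bounded geometry \cite{AB}. In dimension three the problem has been reformulated in terms of nuclei by Collet, Eckmann and Younan \cite{CEY}, and in terms of one-vertex triangulations and special spines by Durhuus and Pavelka \cite{DP}. These reformulations pass from one model of a triangulated $3$-sphere to another.

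\smallskip
\emph{The present paper falls short of deciding the problem.} What we show is that, for simply connected manifolds, the second source of growth cannot occur without the first.

\begin{mainthm}[Theorem \ref{thm:equivalence}] \label{main:A}
The following are equivalent.
\begin{compactenum}[\rm (i)]
\item For every $d$ there are at most exponentially many simply connected triangulated $d$-manifolds with $N$ facets.
\item The same holds for one value $d \ge 4$.
\item For one value $d \ge 8$, the simply connected $d$-manifolds that can be triangulated with $N$ facets have at most exponentially many complex cohomology rings.
\end{compactenum}
\end{mainthm}

In particular, an exponential bound on the number of homotopy types of simply connected $8$-manifolds would answer Gromov's question for all PL spheres. This is unexpected: the triangulations of a sphere all have the same homotopy type, so a bound on homotopy types seems to say nothing about them.

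The link is an embedding problem. Call a $2$-complex $D$-\emph{sparse} if at most $D$ edges meet at each vertex and the faces run at most $D$ times over each edge. Let $h_D(n)$ be the least $N$ such that every graph of maximum degree three on at most $n$ vertices lies in a simply connected $D$-sparse complex with at most $N$ vertices. For large $D$ one has $h_D(n)=O(n\log n)$. If simply connected sparse complexes are exponentially many, a count shows that this is optimal. Our main technical result is the converse.

\begin{mainthm}[Theorem \ref{thm:amplification}] \label{main:B}
For each $D\ge3$ there is a constant $C$ with the following property. Suppose that for a single $N$, and some $r \ge C$, at least $e^{rN}$ different graphs on $N$ vertices are $1$-skeleta of simply connected $D$-sparse complexes. Then
\[ h_C(n) \le \frac{C}{r}\, n\log n \qquad \text{for all large } n. \]
\end{mainthm}

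The idea is as follows. Cutting along a spanning tree, we turn the given graphs into one tree and a large set $A$ of permutations of its leaves. We know nothing about $A$ except its size. However, by the recent proof of the Liebeck--Nikolov--Shalev conjecture \cite{LNS,GLPS,Lifshitz}, few conjugates of $A$ suffice to cover the alternating group. The conjugating permutations are arbitrary, and the loops they create are expensive to fill. But they are \emph{fixed}, so in a network that uses many parallel copies of them these loops have to be filled only once. Once every graph embeds cheaply, we can write graphs into cohomology rings at a cost of $o(n \log n)$ facets.

The argument also works for homology. Freedman and Hastings \cite{FH} showed how to fill the cycles of a sparse graph with polylogarithmic overhead. Yuan, Cowtan, He, Lin and Williamson \cite{YCHLW} reduced the overhead over $\FF_2$ to a single logarithm, in their work on surgery for quantum codes. Let $h_D^{\FF}(n)$ be defined like $h_D(n)$, with ``$H_1(\,\cdot\,;\FF)=0$'' in place of ``simply connected''.

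\begin{mainthm}[Theorem \ref{thm:homology}] \label{main:C}
Let $\FF$ be a field and let $d \ge 4$. There are at most exponentially many triangulated $d$-manifolds with the $\FF$-homology of a sphere if and only if $h_D^{\FF}(n)=\Omega(n\log n)$ for every $D$.
\end{mainthm}

One might hope to prove such a lower bound by showing that it is expensive to fill the cycles of the given graph. Our last result rules this out.

\begin{mainthm}[Theorem \ref{thm:null}] \label{main:D}
There is a constant $D$ such that every graph of maximum degree three on $n$ vertices is null-homotopic in a $D$-sparse complex with $O(n\log n/\log\log n)$ vertices.
\end{mainthm}

\section{Background}

\subsection{Manifolds and counting}

Unless stated otherwise, manifolds are closed and connected. All triangulations of manifolds are simplicial and PL. The \emph{dual graph} has a node for each facet and an edge for each face of codimension one. A class of objects is \emph{exponential} if, for some $C$ and all $N$, it has at most $C^N$ isomorphism types of size at most $N$. The size of a triangulation is its number of facets, and the size of a graph is its number of vertices. Logarithms are natural, $[n]=\{1,\dots,n\}$, and permutations are composed from right to left.

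\subsection{Sparse complexes and hosts}

By a \emph{$2$-complex} we mean a finite connected graph, possibly with loops and multiple edges, together with faces attached along closed walks of positive length. We write $|X|$ for the number of vertices of $X$. We say that $X$ is \emph{$D$-sparse} if all degrees are at most $D$ and the boundaries of the faces traverse each edge at most $D$ times in total. Faces may be long.

A \emph{$D$-skeleton} is the $1$-skeleton of a simply connected $D$-sparse $2$-complex. A \emph{$D$-host} of a graph $G$ is a simply connected $D$-sparse $2$-complex that contains $G$ as a subgraph. Thus $h_D(n)$ is the least $N$ such that every simple graph of maximum degree at most three, with at most $n$ vertices, has a $D$-host with at most $N$ vertices. If there is no such $N$, then $h_D(n)=\infty$.

Two operations preserve simple connectivity:
\begin{compactitem}
\item[(O1)] gluing two simply connected complexes along a connected subcomplex;
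\item[(O2)] adding a new edge, together with a face bounded by that edge and by a walk in the old complex.
\end{compactitem}
The first does so by van Kampen's theorem, and the second is the inverse of a collapse. We write $P_q$ for the path with $q$ vertices, and $\beta(F)$ for the number of edges of a connected graph $F$ outside a spanning tree.

\begin{lemma}[Parallel copies] \label{lem:parallel}
Let $F$ be a connected graph of maximum degree at most $D$, and let $q\ge\max\{1,\beta(F)\}$. The square complex $F\times P_q$ can be made simply connected and $(D+3)$-sparse by attaching $\beta(F)$ faces.
\end{lemma}

\begin{proof}
Fix a spanning tree of $F$, and attach a face along the $j$-th fundamental cycle inside the copy $F\times\{j\}$. These cycles normally generate $\pi_1(F\times P_q)=\pi_1(F)$. Degrees are at most $D+2$. An edge of a copy of $F$ lies in at most two squares and one new face. Any other edge is traversed at most $D$ times.
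\end{proof}

\begin{lemma} \label{lem:triangulate}
Let $t\ge3$. Every $D$-sparse $2$-complex $X$ has a simplicial subdivision in which each edge of $X$ is cut into $t$ edges, all degrees are at most $C$, and there are at most $C|X|$ vertices. Here $C$ depends only on $D$ and $t$.
\end{lemma}

\begin{proof}
Subdivide the edges. If a face now has boundary walk $x_1,\dots,x_L$, insert a cycle of new vertices $y_1,\dots,y_L$ and the triangles $x_ix_{i+1}y_i$ and $x_{i+1}y_iy_{i+1}$. Triangulate the inner $L$-gon by a zigzag, which has degrees at most four. The faces pass at most $D^2$ times through each vertex, and the bounds follow.
\end{proof}

We shall use one explicit superexponential family of graphs. For $p \ge 2$ and $\pi\in S_p$, take two paths on $p$ vertices, join the $i$-th vertex of the first to the $\pi(i)$-th vertex of the second, and subdivide every edge once. Call the result $G_\pi$. It is connected, it has $5p-2$ vertices and fewer than $6p$ edges, its degrees are $2$ and $3$, and its girth is at least $8$. To recover $\pi$ it suffices to know the edge set of the two paths, their order, and their directions. Hence
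\begin{equation} \label{eq:many}
\text{there are at least } p!\,/\,2^{6p+3} \text{ non-isomorphic graphs } G_\pi \text{ with } \pi \in S_p.
\end{equation}

\subsection{Factoring permutations}

We need two factorization results. The first was conjectured by Liebeck, Nikolov and Shalev \cite{LNS}. We use it only for alternating groups.

\begin{thm}[Gill--Lifshitz--Pyber--Szab\'o \cite{GLPS}, Lifshitz \cite{Lifshitz}] \label{thm:LNS}
There is an absolute constant $c$ with the following property. If $S$ is a non-abelian finite simple group and $A\subseteq S$ has at least two elements, then $S$ is a product of at most $c\log|S|/\log|A|$ conjugates of $A$.
\end{thm}

The second is classical in the theory of switching networks \cite{Benes}. A permutation of $[b_1]\times\dots\times[b_s]$ is a \emph{$t$-move} if it changes only the $t$-th coordinate. So a $t$-move permutes each line in direction $t$, independently of the other lines.

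\begin{lemma} \label{lem:benes}
Every permutation of $[b_1]\times\dots\times[b_s]$ can be written as $\beta^{-1}\alpha$, where each of $\alpha$ and $\beta$ has the form $c_s\cdots c_2c_1$ with $c_t$ a $t$-move.
\end{lemma}

\begin{proof}
The case $s=1$ is trivial. In general, let $\sigma$ be the permutation. Form a bipartite multigraph on two copies of the set of lines in direction $1$, with an edge from the line of $x$ to the line of $\sigma(x)$ for each point $x$. It is $b_1$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with colors $1,\dots,b_1$. Let $c_1$ and $c_1'$ be the $1$-moves that replace the first coordinate of $x$, respectively of $\sigma(x)$, by the color of the edge of $x$. Then $c_1'\sigma c_1^{-1}$ preserves the first coordinate. Apply induction for each value of that coordinate.
\end{proof}

\section{Main results}

\subsection{From manifolds to graphs and back}

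In this section we pass from manifolds to sparse complexes (\textbf{Lemma \ref{lem:dual}}) and back (\textbf{Lemma \ref{lem:thicken}}), losing only a constant factor in size. Both constructions are standard. We give the details because we need the size bounds.

\begin{lemma} \label{lem:dual}
Let $d \ge 2$. If the $(d+1)$-skeleta form an exponential class, so do the simply connected triangulated $d$-manifolds.
\end{lemma}

\begin{proof}
The dual decomposition of a PL $d$-manifold is a cell complex. Its $2$-skeleton is $(d+1)$-sparse and has the same fundamental group as the manifold. So the dual graph of a simply connected $d$-manifold is a $(d+1)$-skeleton. A triangulation with $N$ facets is determined by its dual graph together with one gluing map for each edge. This leaves at most $(d!)^{(d+1)N/2}$ possibilities for each graph.
\end{proof}

\begin{lemma} \label{lem:thicken}
Let $k\ge2$ and $d\ge2k$. Let $K$ be a connected simplicial complex of dimension at most $k$, with $N$ vertices, each of degree at most $\Delta$. There is a compact PL $(d+1)$-manifold $W$, homotopy equivalent to $K$ and immersed in $S^{d+1}$, whose boundary $M$ has these properties:
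\begin{compactenum}[\rm (a)]
\item $M$ is triangulated with at most $CN$ facets, where $C$ depends only on $d$ and $\Delta$;
\item $M$ is connected and $\pi_1(M)\cong\pi_1(K)$;
\item if $k=2$, the $1$-skeleton of $K$ is a minor of the dual graph of $M$.
\end{compactenum}
\end{lemma}

\begin{proof}
Color the vertices of $K$ with $\max\{\Delta^2+1,\,d+3\}$ colors, so that distinct vertices at distance at most two get different colors. Let $\Sigma$ be the boundary of a cyclic $(d+2)$-polytope whose vertices are the colors. Since $k+1\le (d+2)/2$, any $k+1$ vertices of $\Sigma$ span a face. So the coloring is a simplicial map $f\colon K\to\Sigma$, and it is injective on the closed star of each vertex.

For a face $\rho$ of $\Sigma$, let $H_\rho$ be the closed star of its barycenter in the second barycentric subdivision. Two such balls meet exactly when the faces are comparable. For any subcomplex $L$ of $\Sigma$, the union of the $H_\rho$ with $\rho\in L$ is a regular neighborhood of $L$. In it $H_\rho$ is a handle of index $\dim\rho$ \cite[Chapter~6]{RS}.

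Take one copy $H_\sigma$ of $H_{f(\sigma)}$ for each face $\sigma$ of $K$. Whenever $\sigma\subset\tau$, glue $H_\sigma$ to $H_\tau$ along $H_{f(\sigma)}\cap H_{f(\tau)}$. Call the result $W$. All faces comparable to $\sigma$ lie in $\st(\sigma)$, on which $f$ is injective. Hence two such faces are comparable if and only if their images are. It follows that near $H_\sigma$ the space $W$ is isomorphic to the regular neighborhood of $f(\st(\sigma))$ near $H_{f(\sigma)}$.

So $W$ is a triangulated PL manifold immersed in $\Sigma$. It has one $i$-handle for each $i$-face of $K$, and the cores of the handles form a spine homeomorphic to $K$. Each handle has a bounded number of simplices, which gives (a). Turning the decomposition upside down, $W$ is obtained from a collar on $M$ by attaching handles of index at least $d+1-k\ge3$. This gives (b).

Let $k=2$, and put $M_\sigma=H_\sigma\cap M$. For a vertex $v$, the piece $M_v$ is a $d$-sphere minus a regular neighborhood of a graph. For an edge $e$, the piece $M_e$ is the product of an interval with a $(d-1)$-sphere minus finitely many disjoint balls. These pieces are connected $d$-manifolds, so their dual graphs are connected. They have no facets in common, and if $e=uv$ then $M_e$ shares a $(d-1)$-face with each of $M_u$ and $M_v$. Contracting the pieces exhibits the $1$-skeleton of $K$, with each edge subdivided once, as a minor. This gives (c).
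\end{proof}

\subsection{The Amplification Theorem}

Here we prove Main Theorem \ref{main:B}. We first show that a small device for permuting $b$ wires yields hosts for all large graphs (\textbf{Lemma \ref{lem:network}}). Then we build an efficient device from any large family of skeleta (\textbf{Theorem \ref{thm:amplification}}).

\begin{definition}
A \emph{router} for $\sigma\in S_n$ is a simply connected $2$-complex with the following data:
\begin{compactitem}
\item two disjoint paths on $n$ vertices, the \emph{input} and the \emph{output}, each numbered in order;
\item $n$ edge-disjoint paths, the \emph{wires}, which use no edge of the input or the output. The $i$-th wire joins input vertex $i$ to output vertex $\sigma(i)$.
\end{compactitem}
\end{definition}

Exchanging input and output gives a router for $\sigma^{-1}$. Gluing the output of a router for $\sigma$ to the input of a router for $\tau$ gives a router for $\tau\sigma$, by (O1).

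\begin{lemma} \label{lem:router}
Let $D \ge 2$. If every permutation of $[n]$ has a $D$-sparse router with at most $s$ vertices, then $h_{5(D+2)}(n)\le5s$.
\end{lemma}

\begin{proof}
Let $G$ be a simple graph of maximum degree at most three, with vertex set contained in $[n]$. Each edge meets at most four others, so the edges split into five matchings. Regard one of them as an involution $\sigma\in S_n$, and take a router for $\sigma$.

Join output vertex $i$ to input vertex $i$ by a new edge $e_i$, for all $i$, and fill in the $n-1$ squares between consecutive edges $e_i$. The fundamental group is now infinite cyclic. It is generated by $e_1$ together with a simple path in the router between the ends of $e_1$. Attach a face along this cycle. Next, for each edge $\{i,\sigma(i)\}$ of the matching with $i<\sigma(i)$, join the input vertices $i$ and $\sigma(i)$ by a new edge. Attach a face bounded by this edge, the $i$-th wire and $e_{\sigma(i)}$. By (O2) the result is simply connected. It is $(D+2)$-sparse because the wires are edge-disjoint.

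Finally, glue the five complexes along their inputs. By (O1) we get a host of $G$.
\end{proof}

\begin{definition}
Let $F$ be a connected graph that contains two disjoint paths $u_1\cdots u_b$ and $w_1\cdots w_b$. A \emph{switch} for $\tau\in S_b$ is a $2$-complex $F_\tau$, obtained from $F$ by adding edges and faces but no vertices, such that:
\begin{compactenum}[\rm (a)]
\item $F_\tau$ contains edge-disjoint paths from $u_i$ to $w_{\tau(i)}$, for $i\in[b]$, which use no edge of the two given paths;
\item if $Z$ is any simply connected $2$-complex containing $F$, then $Z\cup_F F_\tau$ is simply connected.
\end{compactenum}
We call $F$ a \emph{$D$-board of width $b$} if every $\tau\in S_b$ has a $D$-sparse switch.
\end{definition}

The switch itself need not be simply connected, since the cycles of $F$ are left to $Z$. A board of width $b$ is also a board of any smaller width.

\begin{lemma} \label{lem:network}
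For each $D$ there is a $D'$ with the following property. If $F$ is a $D$-board of width $b\ge2$ and $n>b\cdot\max\{1,\beta(F)\}$, then
\[ h_{D'}(n)\;\le\; \frac{20\,|F|}{b\log b}\; n\log n \;+\; 10\,|F|\,n . \]
\end{lemma}

\begin{proof}
Choose $\ell$ with $b^\ell<n\le b^{\ell+1}$, and put $a=\lceil n/b^\ell\rceil$ and $n'=ab^\ell$. Then $2\le a\le b$ and $n\le n'<2n$. Identify $[n']$ with $[b_1]\times\dots\times[b_s]$, where $s=\ell+1$, $b_1=\dots=b_\ell=b$ and $b_s=a$. For $t\in[s]$, the \emph{$t$-th order} on this set is the lexicographic order in which the coordinates, from the fastest to the slowest, are $t,t+1,\dots,s,1,\dots,t-1$. The $(s+1)$-st order is the first one.

Let $c_t$ be a $t$-move. We build a router for $c_t$, called a \emph{layer}, whose input is listed in the $t$-th order and whose output is listed in the $(t+1)$-st order. Put $q=n'/b_t$, so that $q\ge\beta(F)$. Number the lines in direction $t$ by $j\in[q]$, following the $t$-th order. Start with $F\times P_q$, made simply connected by Lemma \ref{lem:parallel}. On the copy $F\times\{j\}$, install the switch for the permutation that $c_t$ induces on the $j$-th line. By property (b), applied to one copy at a time, the complex stays simply connected. Property (a) provides the wires.

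The input visits the vertices $(u_i,j)$, for $i \le b_t$, with $i$ running fastest. This requires new edges from $(u_{b_t},j)$ to $(u_1,j+1)$. Add each of them by (O2), with a face that runs along the path $(u_1\cdots u_{b_t})\times\{j\}$ and one edge of $\{u_1\}\times P_q$. The output visits the vertices $(w_i,j)$, for $i \le b_t$, with $j$ running fastest. This requires new edges from $(w_i,q)$ to $(w_{i+1},1)$. Add each of them by (O2), with a face that runs along $\{w_i\}\times P_q$ and one edge of $F\times\{1\}$. These new faces traverse each edge at most once. So the sparsity of the layer is bounded in terms of $D$ alone. The layer has $q|F|$ vertices.

By Lemma \ref{lem:benes}, any permutation of $[n']$ is routed by $s$ layers followed by $s$ reversed layers. Each cell lies in at most two layers, so the sparsity at most doubles. The number of vertices is at most
\[ 2\Big(\ell\,\frac{n'}{b}+\frac{n'}{a}\Big)|F| \;\le\; 2\Big(\frac{\log n}{\log b}\cdot\frac{2n}{b}+n\Big)|F| . \]
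Now apply Lemma \ref{lem:router}, and use that $h_{D'}$ is non-decreasing.
\end{proof}

The number $\beta(F)$ affects only how large $n$ has to be. So the cycles of the board are filled at no asymptotic cost, however complicated they are.

The proof of the next theorem begins by cutting along a spanning tree and recording the remaining gluings as a matching, as in \cite{DJ,BZ,Benedetti}. Inflating a set to the whole group by products of conjugates is a strategy familiar from the work of Larsen and Pink \cite{LP}.

\begin{thm}[Amplification] \label{thm:amplification}
For each $D\ge3$ there is a constant $C$ with the following property. If for some $N$ and some $r\ge C$ there are at least $e^{rN}$ non-isomorphic $D$-skeleta with $N$ vertices, then $h_C(n)\le (C/r)\,n\log n$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
We may assume $r\ge7(D+1)$.

\smallskip\noindent\emph{Step 1: one tree and many permutations.}
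In each of the given graphs choose a spanning tree. Orient the other edges and cut each of them into three. Call the two new vertices of such an edge its \emph{tail} and its \emph{head}. Deleting the middle thirds leaves a tree with at most $t:=(D+1)N$ vertices. Each vertex is ordinary, a tail or a head, and the tails and heads are leaves. The graph is determined by this $3$-colored tree together with a bijection from tails to heads.

There are at most $\sum_{i\le t}4^i3^i\le2\cdot12^t$ such colored trees. So one of them, $T$, occurs for at least $e^{rN}/(2\cdot12^t)$ graphs. Number its tails by $1,\dots,m$, and likewise its heads; note that $2m\le DN$. The graphs then give distinct permutations in $S_m$. After exchanging the numbers of two heads if necessary, at least half of these permutations are even. We obtain a subset $A$ of the alternating group $A_m$ with
\[ |A|\;\ge\; e^{rN}/24^{\,t}\;\ge\; e^{rN/2}. \]
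In particular $m\ge5$. For each $\pi\in A$ there is a simply connected $D$-sparse complex $X_\pi$ whose $1$-skeleton consists of $T$ and an edge from tail $i$ to head $\pi(i)$ for each $i$.

\smallskip\noindent\emph{Step 2: the board.}
By Theorem \ref{thm:LNS} there are $g_1,\dots,g_k\in A_m$ such that
\[ A_m=(g_kAg_k^{-1})\cdots(g_1Ag_1^{-1}), \qquad k\le \frac{2c\,m\log m}{rN}. \]
Let $F$ consist of two paths $u_1\cdots u_m$ and $w_1\cdots w_m$, copies $T_1,\dots,T_k$ of $T$, and the following edges, for each $i\in[m]$:
\begin{compactitem}
\item from $u_i$ to tail $g_1^{-1}(i)$ of $T_1$;
\item from head $i$ of $T_j$ to tail $g_{j+1}^{-1}g_j(i)$ of $T_{j+1}$, for $1\le j<k$;
\item from head $i$ of $T_k$ to $w_{g_k(i)}$.
\end{compactitem}
The graph $F$ is connected, and
\begin{equation} \label{eq:board}
|F|\;\le\;2m+kt\;\le\;2kt\;\le\;\frac{4c\,(D+1)\,m\log m}{r}.
\end{equation}

We claim that $F$ is a $D$-board of width $b:=m-2$. Any $\tau\in S_b$ extends to an even permutation of $[m]$, by fixing or exchanging $m-1$ and $m$. Write this extension as $(g_k\pi_kg_k^{-1})\cdots(g_1\pi_1g_1^{-1})$ with $\pi_j\in A$. Let $F_\tau$ be obtained from $F$ by attaching $X_{\pi_j}$ along $T_j$, for each $j$. This adds no vertices, and $F_\tau$ is $D$-sparse. Starting at $u_i$ and alternating between the edges listed above and the edges from tails to heads, we arrive at $w_{\tau(i)}$. The resulting paths are disjoint, so (a) holds. Each $X_{\pi_j}$ is simply connected and is attached along a tree, so (b) follows from (O1).

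\smallskip\noindent\emph{Step 3: the network.}
For $m\ge5$ we have $m\log m\le3\,b\log b$. By \eqref{eq:board} and Lemma \ref{lem:network}, for all large $n$,
\[ h_{D'}(n)\;\le\;\frac{240\,c\,(D+1)}{r}\;n\log n+10\,|F|\,n . \]
Here $D'$ depends only on $D$, and $F$ does not depend on $n$. The theorem follows with $C=\max\{D',\,7(D+1),\,241\,c\,(D+1)\}$, rounded up to an integer.
\end{proof}

\subsection{Writing a graph into a cohomology ring}

In this section we turn a host of a graph into a manifold whose homotopy type remembers the graph (\textbf{Lemma \ref{lem:ring}}). The last step is an elementary case of the fact that a Stanley--Reisner ring determines its complex \cite{BG}.

\begin{lemma} \label{lem:ring}
Let $d\ge8$. Let $G$ be a graph of girth at least five whose degrees are $2$ or $3$, and let $X$ be a $D$-host of $G$. There is a simply connected triangulated $d$-manifold $M$ with at most $C|X|$ facets such that the graded $\CC$-algebra $H^*(M;\CC)$ determines $G$ up to isomorphism. Here $C$ depends only on $d$ and $D$.
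\end{lemma}

\begin{proof}
Let $S$ be a $2$-sphere with base point $o$. Form a polyhedron $E$ by attaching two cylinders $S\times[0,1]$ to $S\times S$, one along $S\times\{o\}$ and one along $\{o\}\times S$. Let $S'$ and $S''$ be their free ends. Let $\alpha$ be the arc from $S'$ to $S''$ formed by the two segments $\{o\}\times[0,1]$. Fix a triangulation of $E$ in which $S'$ and $S''$ are copies of the same pointed triangulated sphere, $S'\cup\alpha\cup S''$ is an induced subcomplex, and $\alpha$ has $t\ge3$ edges.

Subdivide $X$ by Lemma \ref{lem:triangulate}, with this $t$. At each vertex $v$ of $G$ attach a sphere $S_v$ by its base point. For each edge $uv$ of $G$ attach a copy $E_{uv}$ of $E$, identifying $S'$, $\alpha$, $S''$ with $S_u$, the subdivided edge, and $S_v$. We get a $4$-dimensional simplicial complex $K$ with bounded degrees and $O(|X|)$ vertices. By (O1) it is simply connected.

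The pair $(E,\,S'\cup\alpha\cup S'')$ is homotopy equivalent to $(S\times S,\,S\vee S)$. So, up to homotopy, $K$ is obtained from $X\vee\bigvee_v S_v$ by attaching one $4$-cell for each edge of $G$. With complex coefficients,
\[ H^2(K)=H^2(X)\oplus\CC^{V(G)}, \qquad H^4(K)=\bigoplus_{uv}H^4(E_{uv}). \]
A class $\xi=(\eta,a)$ in $H^2(K)$ restricts on $E_{uv}\simeq S\times S$ to the class with values $a_u$ and $a_v$ on the two factors. Therefore
\begin{equation} \label{eq:square}
\xi^2=0 \quad\Longleftrightarrow\quad a_ua_v=0 \ \text{ for every edge } uv \text{ of } G.
\end{equation}

Apply Lemma \ref{lem:thicken} with $k=4$, and let $M=\partial W$. Then $M$ is simply connected and has $O(|X|)$ facets. The manifold $W$ is orientable, so Lefschetz duality gives $H^j(W,M)\cong H_{d+1-j}(K)=0$ for $j\le4$. Hence $H^2(W)\to H^2(M)$ is bijective and $H^4(W)\to H^4(M)$ is injective. So \eqref{eq:square} also describes the set $Z$ of classes of square zero in $H^2(M)$.

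It remains to recover $G$ from the subset $Z$ of the vector space $H^2(M)$. By \eqref{eq:square}, the maximal linear subspaces contained in $Z$ are the spaces $L_I=H^2(X)\oplus\CC^I$, where $I$ is a maximal independent set of $G$. We claim that the maximal independent sets containing a vertex $u$ intersect exactly in $\{u\}$. Indeed, none of them contains a neighbor of $u$. If $w\ne u$ is not adjacent to $u$, then $u$ and $w$ have at most one common neighbor, by the girth assumption. So $w$ has a neighbor $z$ not adjacent to $u$, and any maximal independent set containing $\{u,z\}$ misses $w$.

It follows that all the $L_I$ together intersect in $H^2(X)$. Among the other intersections of families of $L_I$, the minimal ones are exactly the spaces $H^2(X)\oplus\CC^{\{u\}}$. This recovers the vertices of $G$. Two vertices are adjacent if and only if no $L_I$ contains both of the corresponding spaces.
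\end{proof}

\subsection{The equivalence}

We can now prove Main Theorem \ref{main:A}, together with its reformulation for graphs.

\begin{thm} \label{thm:equivalence}
The following are equivalent.
\begin{compactenum}[\rm (i)]
\item For every $d \ge 2$, the simply connected triangulated $d$-manifolds form an exponential class.
\item For some $d\ge4$, the simply connected triangulated $d$-manifolds form an exponential class.
\item For some $d\ge8$ and some $C$, the simply connected $d$-manifolds with at most $N$ facets have at most $C^N$ complex cohomology rings, for all $N$.
\item For every $D$ we have $h_D(n)=\Omega(n\log n)$.
\item For every $D$, the $D$-skeleta form an exponential class.
\end{compactenum}
If these statements fail, then $h_D(n)=o(n\log n)$ for some $D$.
\end{thm}

\begin{proof}
Assume (v). Lemma \ref{lem:dual} gives (i), which implies (ii) and (iii). For (iv), let $N=h_D(n)$ be finite, and put $p=\lfloor n/5\rfloor$. There are at most $C^N$ $D$-skeleta with at most $N$ vertices, and each has at most $2^{DN/2}$ subgraphs without isolated vertices. Every $G_\pi$ with $\pi\in S_p$ is one of these subgraphs. By \eqref{eq:many} we get $C^N2^{DN/2}\ge p!/2^{6p+3}$. Hence $N=\Omega(n\log n)$.

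Now suppose that (v) fails for some $D_0$, which we may take to be at least $3$. Then the hypothesis of Theorem \ref{thm:amplification} holds for arbitrarily large $r$. So $h_D(n)=o(n\log n)$ for some $D$, and (iv) fails. In particular, every $G_\pi$ with $\pi\in S_p$ has a $D$-host with $o(p\log p)$ vertices, uniformly in $\pi$.

Let $d\ge8$. By Lemma \ref{lem:ring} and \eqref{eq:many}, the simply connected $d$-manifolds with at most $N=o(p\log p)$ facets have at least $e^{(1-o(1))p\log p}$ cohomology rings. So (iii) fails.

Let $d\ge4$. By Lemmas \ref{lem:triangulate} and \ref{lem:thicken}, each $G_\pi$ is a minor of the dual graph of a simply connected $d$-manifold with at most $N=o(p\log p)$ facets. Such a dual graph has at most $3^{(d+1)N/2}$ minors without isolated vertices, since each edge is deleted, contracted or kept. By \eqref{eq:many} there are at least $e^{(1-o(1))p\log p}$ of these manifolds. So (ii) fails, and with it (i).
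\end{proof}

The number of homotopy types lies between the number of cohomology rings and the number of triangulations. So we may replace ``complex cohomology rings'' by ``homotopy types'' in (iii).

\begin{corollary} \label{cor:spheres}
Suppose that in some dimension the PL triangulated spheres do not form an exponential class. Then for every $d\ge8$ there is no exponential bound on the number of homotopy types of simply connected $d$-manifolds with at most $N$ facets.
\end{corollary}

\begin{remark}
For $d=4$, the manifolds produced by Lemma \ref{lem:thicken} bound stably parallelizable $5$-manifolds. So they are spin and have signature zero. By Freedman's theorem \cite{Freedman}, the simply connected ones are homeomorphic to $S^4$ or to connected sums of copies of $S^2\times S^2$. It is therefore enough to test (ii) on these manifolds. We do not know whether it is enough to test it on $S^4$, and we do not claim the converse of Corollary \ref{cor:spheres}.
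\end{remark}

\section{Applications to filling problems}

\subsection{Homology spheres}

Over a field, redundant faces can be discarded. This lets us replace simply connected manifolds by homology spheres (\textbf{Theorem \ref{thm:homology}}). Recall that $h_D^{\FF}(n)$ is defined with hosts $X$ that satisfy $H_1(X;\FF)=0$.

\begin{thm} \label{thm:homology}
For any field $\FF$, the following are equivalent.
\begin{compactenum}[\rm (i)]
\item For every $d \ge 2$, the triangulated $d$-manifolds with $H_1(\,\cdot\,;\FF)=0$ form an exponential class.
\item For some $d\ge4$, the triangulated $d$-manifolds with the $\FF$-homology of $S^d$ form an exponential class.
\item For every $D$ we have $h_D^{\FF}(n)=\Omega(n\log n)$.
\end{compactenum}
\end{thm}

\begin{proof}
Replace ``simply connected'' by ``$H_1(\,\cdot\,;\FF)=0$'' in the definitions of skeleton, host, router and switch. Operation (O1) remains valid by the Mayer--Vietoris sequence, and (O2) preserves the homotopy type. In Lemma \ref{lem:parallel} the fundamental cycles span the first homology. In Lemma \ref{lem:router} the ladder creates a single homology class, which the next face kills. These are the only places where the fundamental group enters the proof of Theorem \ref{thm:amplification}, so that theorem holds in the new setting. So does Lemma \ref{lem:dual}, since the dual $2$-skeleton carries the first homology.

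If the $D$-skeleta in the new sense form an exponential class for every $D$, then (i), (ii) and (iii) follow exactly as in Theorem \ref{thm:equivalence}.

Otherwise $h_D^{\FF}(n)=o(n\log n)$ for some $D$, so (iii) fails. Take a host of $G_\pi$ with $o(p\log p)$ vertices. The boundaries of its faces span the space of $1$-cycles over $\FF$. Keep a set of faces whose boundaries form a basis, and delete the others. The remaining complex is $\FF$-acyclic and still contains $G_\pi$. For any $d\ge4$, Lemmas \ref{lem:triangulate} and \ref{lem:thicken} thicken it to an orientable $\FF$-acyclic $(d+1)$-manifold $W$. By Lefschetz duality, $\partial W$ has the $\FF$-homology of $S^d$. It has $o(p\log p)$ facets, and $G_\pi$ is a minor of its dual graph. Counting minors as before shows that (ii) fails for this $d$, and with it (i).
\end{proof}

Since (i) implies the statement in (ii) for every $d$, this proves Main Theorem \ref{main:C}.

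\subsection{Null-homotopies are cheaper}

In this section we drop the requirement that the ambient complex be simply connected. The bound $n\log n$ can then be beaten unconditionally (\textbf{Theorem \ref{thm:null}}).

Let $B_b$ be the tree formed by two paths $u_1\cdots u_b$ and $w_1\cdots w_b$ and an edge $u_1w_1$. For $\tau\in S_b$, let $B_\tau$ be the graph obtained by adding the edges $u_iw_{\tau(i)}$. Attaching faces along the $b$ fundamental cycles of $B_\tau$ gives a switch for $\tau$. For $b=2$, Lemma \ref{lem:network} thus yields $h_D(n)=O(n\log n)$ for a suitable $D$; compare \cite{YCHLW}. For large $b$ these faces are not sparse. We avoid them by treating all switches of the same type at once, in the spirit of the ``Four Russians'' method \cite{ADKF}.

\begin{thm} \label{thm:null}
There is a constant $D$ with the following property. Every simple graph $G$ of maximum degree at most three on $n$ vertices is a subgraph of a $D$-sparse $2$-complex $X$ with $O(n\log n/\log\log n)$ vertices, in which every cycle of $G$ is null-homotopic.
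\end{thm}

\begin{proof}
Let $n$ be large and put $b=\lfloor\log n/(2\log\log n)\rfloor$, so that $b!\le\sqrt n$. Carry out the construction of Lemmas \ref{lem:network} and \ref{lem:router} with the board $B_b$ and the switches just described. In the layers of smaller width, extend the permutations to $[b]$ by the identity. We obtain a simply connected complex $Y^+$ that contains $G$. Its number of vertices is at most
\[ \frac{40\,n\log n}{\log b}+20\,b\,n \;=\; O\Big(\frac{n\log n}{\log\log n}\Big). \]
Let $Y$ be obtained from $Y^+$ by deleting the faces of the switches. The sparsity of $Y$ is bounded by an absolute constant. Since $Y^+$ is simply connected, $\pi_1(Y)$ is normally generated by loops that lie in the copies of the graphs $B_\tau$.

For each $\tau\in S_b$ that occurs, list all copies of $B_\tau$ in $Y$. Join consecutive copies by a cylinder $B_\tau\times[0,1]$, which adds no vertices. To the last copy attach one end of the simply connected complex $B_\tau\times P_b$ given by Lemma \ref{lem:parallel}. Call the result $X$. We have added at most $2b^2\cdot b!=o(n)$ vertices. Each cell of $Y$ lies in a bounded number of copies, and each copy receives at most two attachments. So the sparsity of $X$ is bounded by an absolute constant.

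Any loop in a copy of $B_\tau$ can be pushed along the cylinders to the last copy, where it is null-homotopic. Hence $\pi_1(Y)\to\pi_1(X)$ is trivial, and $G \subseteq Y$ gives the claim.
\end{proof}

\begin{remark}
The complex $X$ is not simply connected: each cylinder creates a new loop. If these loops could be filled sparsely with $o(n\log n)$ further vertices, then by Theorem \ref{thm:equivalence} there would be superexponentially many simply connected $d$-manifolds for every $d\ge4$. We do not know whether this is possible.
\end{remark}

\end{document}
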